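\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sttt}{S_{t,t,t}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\claim}[2]{\par\medskip\noindent\emph{Claim (#1). #2}\par\smallskip\noindent\emph{Proof.} }
\newcommand{\claimend}[1]{\par\noindent\emph{End of Claim (#1).}\par\medskip}

\title{An RNC algorithm for the stable set problem in claw-free graphs and a quasi-NC algorithm for graphs without long claws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{long claw} $\Sttt$ consists of three paths with $t$ edges joined at a common end; $S_{1,1,1}$ is the \emph{claw}. The Maximum Weight Stable Set (MWSS) problem in claw-free graphs contains the matching problem and has been known to be polynomial since 1980. Matching has fast parallel algorithms, but to our knowledge these have not been extended to claw-free graphs. We prove that the MWSS problem in claw-free graphs is NC-equivalent to weighted matching, and hence is in RNC for polynomially bounded weights. For such weights we also solve the problem deterministically, in polylogarithmic time on $n^{\Oh(\log^2 n)}$ processors, in graphs that exclude a fixed forest of paths and subdivided claws. Consequently, in every class defined by finitely many forbidden induced subgraphs, the maximum stable set problem is NP-hard or in quasi-NC. The main tool is a logarithmic-space construction of extended strip decompositions. It also shows that the three-in-a-tree problem, in arbitrary graphs, can be decided in logarithmic space.

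\medskip\noindent
\textbf{Keywords:} claw-free graphs $\cdot$ stable set $\cdot$ matching $\cdot$ parallel algorithms $\cdot$ three-in-a-tree
\end{abstract}

\section{Introduction}

An instance of the \emph{Maximum Weight Stable Set (MWSS) problem} is an $n$-vertex graph with non-negative integer vertex weights, and a solution is a heaviest set of vertices that spans no edge. In line graphs this is the weighted matching problem. Minty \cite{Minty} (see also \cite{NT}) and, for unit weights, Sbihi \cite{Sbihi} extended polynomial solvability to claw-free graphs. Call a graph $F$ a \emph{tripod forest} if each of its components is a path or a subdivided claw. Alekseev \cite{Alekseev} showed that the unweighted problem remains NP-hard when finitely many induced subgraphs are forbidden and none of them is a tripod forest. Gartland, Lokshtanov, Masa\v{r}\'ik, Pilipczuk, Pilipczuk and Rz\c{a}\.zewski \cite{GLMPPR} gave an $n^{\Oh(\log^{19} n)}$ algorithm for all the other cases. Chudnovsky and Rz\c{a}\.zewski \cite{CR} recently obtained polynomial time when an induced biclique is forbidden as well.

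Matching with polynomially bounded weights can be solved in polylogarithmic time: it is in RNC \cite{KUW,MVV} and in quasi-NC \cite{ST}. These bounds carry over to line graphs, whose root graphs can be found in NC \cite{NN}. We ask whether they also hold in the larger classes above. We know of no earlier answer, even for claw-free graphs with unit weights. The approach of \cite{GLMPPR} has two sequential bottlenecks. First, it builds an \emph{extended strip decomposition} by inserting one vertex at a time. An insertion may call an algorithm for the \emph{three-in-a-tree} problem, which asks whether three given vertices lie in an induced tree, and the algorithms for that problem \cite{CS,LLT} are themselves incremental. Second, its branching tree can have polynomial depth.

In this paper we remove both bottlenecks. We first show that three-in-a-tree is decidable in logarithmic space (Theorem~\ref{Tree}), and that the decompositions needed for the MWSS problem can be found within the same space (Corollary~\ref{Split}). We then reduce the MWSS problem in claw-free graphs, in NC, to $\Oh(\log n)$ rounds of weighted matching. The reduction works whenever a tripod forest and a star are forbidden (Theorem~\ref{Star}). Finally, when only a tripod forest is forbidden and the weights are polynomially bounded, we solve the problem in polylogarithmic time on $n^{\Oh(\log^2 n)}$ processors (Theorem~\ref{Long}).

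Our construction locates simultaneously all the sets along which the strips are glued. In the claw-free setting these sets are cliques. Their connection with nets, and the operation of cutting along all of them at once, are used by Faenza, Oriolo and Stauffer \cite{FOS} and by Nobili and Sassano \cite{NS}. In an extended strip decomposition they need not be cliques, and arbitrary graphs may be attached to them. We prove that, once the decomposition is suitably reduced, each such set is still determined by a net. Moreover, the right sets can be selected by a bounded number of rounds of undirected connectivity tests. We use the structure theorems of \cite{BMNP,CS,GLMPPR} only as existence statements.

\section{Notation and Background}

Graphs are finite and simple. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. We say that $X$ \emph{dominates} the subsets of $N[X]$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) if all (none) of the edges between them are present. The \emph{anticomponents} of $X$ are the components of the complement of $G[X]$. We write $\alpha(X)$ and $\alpha_w(X)$ for the largest size and weight of a stable subset of $X$. A \emph{net} $(a_1,a_2,a_3:b_1,b_2,b_3)$ is an induced subgraph whose edges are those of the triangle $a_1a_2a_3$ and the three edges $a_ib_i$. A graph is \emph{$F$-free} if it has no induced copy of $F$.

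Parallel bounds refer to the CREW PRAM. The classes NC and quasi-NC allow polylogarithmic time with polynomially and quasi-polynomially many processors, respectively, and RNC is randomized NC. Functions computable in logarithmic space are in NC and are closed under composition. Undirected connectivity is decidable in logarithmic space \cite{Reingold}.

\begin{Definition}[Extended strip decomposition \cite{CS}]
A \emph{decomposition} $(H,\eta)$ of $G$ consists of a \emph{host} graph $H$, whose vertices we call \emph{nodes}, of an \emph{atom} $\eta(o)\subseteq V(G)$ for each node, edge and triangle $o$ of $H$, and of two \emph{ends} $\eta(e,x),\eta(e,y)\subseteq\eta(e)$ for each edge $e=xy$. These sets may be empty. Writing $O(e)=\eta(e,x)\cap\eta(e,y)$, we require that:
\begin{description}
\item[(D1)] the atoms partition $V(G)$;
\item[(D2)] the ends $\eta(e,x)$ and $\eta(f,x)$ of distinct edges at a node $x$ are complete;
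\item[(D3)] every edge of $G$ between different atoms joins two ends at the same node, or an end at a node $x$ to $\eta(x)$, or $O(xy)$ to $\eta(xyz)$ for a triangle $xyz$.
\end{description}
\end{Definition}

Atoms of edges are \emph{strips}, and the other atoms are \emph{pockets}. The \emph{junction} $J(x)$ is the union of the ends at $x$; thus $O(xy)=J(x)\cap J(y)$. The components left after deleting all junctions from $G$ are the \emph{cells}. The \emph{particles} are the pockets and, for each edge $e=xy$, the sets
\begin{gather*}
A^0(e)=\eta(e)\setminus(J(x)\cup J(y)),\qquad A^x(e)=\eta(x)\cup(\eta(e)\setminus J(y)),\\
A(e)=\eta(x)\cup\eta(y)\cup\eta(e)\cup\textstyle\bigcup_{z}\eta(xyz),
\end{gather*}
together with the symmetric set $A^y(e)$. Every particle lies in some $\eta(x)$ or some $A(e)$. Intersecting all atoms and ends with a set $U$ gives a decomposition of $G[U]$, called the \emph{restriction} to $U$.

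The following facts are immediate from (D2) and (D3).
\begin{description}
\item[(F1)] Distinct pockets are anticomplete. We have $N(\eta(x))\subseteq J(x)$ and $N(\eta(xyz))\subseteq O(xy)\cup O(xz)\cup O(yz)\subseteq J(x)\cup J(y)$. Two neighbors of a pocket that lie in different strips are adjacent.
\item[(F2)] If two vertices of a path lie in different strips, and all vertices between them lie in pockets, then the two vertices lie in different ends at the same node.
\item[(F3)] For $e=xy$ we have $N(A(e))\subseteq (J(x)\cup J(y))\setminus\eta(e)$.
\item[(F4)] Each cell lies in one atom, and its neighborhood lies in the union of at most two junctions.
\end{description}

Two decompositions are \emph{similar} if they have the same host and the same ends. A cell $D$ \emph{fits} the atom $\eta(x)$, $\eta(xy)$ or $\eta(xyz)$ if $N(D)$ is contained in $J(x)$, in $\eta(xy,x)\cup\eta(xy,y)$ or in $O(xy)\cup O(xz)\cup O(yz)$, respectively. Every cell fits its own atom. Any assignment of the cells to atoms they fit gives a similar decomposition.

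A \emph{rung} from $x$ to $y$ is a path in $G[\eta(xy)]$, possibly a single vertex, that meets $J(x)$ exactly in its first vertex and $J(y)$ exactly in its last. A decomposition is \emph{proper} if all ends are non-empty. It is \emph{trim} if, in addition, every vertex of every end $\eta(xy,x)$ starts a rung from $x$ to $y$.

In a trim decomposition, a \emph{lift} of a path $x_0x_1\dots x_m$ of $H$, with $m\ge1$, is a path of $G$ obtained by concatenating one rung for each edge. Its first vertex can be chosen freely in $\eta(x_0x_1,x_0)$ and is its only vertex in $J(x_0)$. A lift avoids all pockets, and it meets $J(y)$ only if $y$ is on the path. If two paths of $H$ share only their first node, then their lifts are disjoint and the only edge between the lifts joins their first vertices.

Given three distinct \emph{terminals} $z_1,z_2,z_3\in V(G)$, a decomposition is \emph{rooted} if $H$ has nodes $\ell_1,\ell_2,\ell_3$ of degree one with $J(\ell_i)=\{z_i\}$. These nodes are the \emph{roots}, and the other nodes are \emph{inner}.

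\begin{Theorem}[Chudnovsky and Seymour \cite{CS}]\label{CS}
If $G$ is connected and no induced tree contains the three terminals, then $G$ has a rooted decomposition.
\end{Theorem}

A \emph{mass} $\mu$ on $G$ is the uniform probability measure on some non-empty subset of $V(G)$. A decomposition of an induced subgraph is \emph{balanced} if all its particles have mass at most $1/2$. A set $Z$ is \emph{separating} if all components of $G-N[Z]$ have mass at most $0.99$. A decomposition is \emph{rigid} if it is proper and isolated nodes have non-empty atoms.

\begin{Theorem}\label{Known}
For every $t$ there is a constant $c_t$ such that the following hold for every $\Sttt$-free graph $G$ with a mass.
\begin{description}
\item[(i)] \emph{(Bourneuf, Masa\v{r}\'ikov\'a, Nadara and Pilipczuk \cite[Theorem 3]{BMNP})} There is a set $S$ with $|S|\le 3t+11$ such that $G-N[S]$ has a rigid balanced decomposition.
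\item[(ii)] \emph{(Gartland et al.\ \cite[Section 1.1.1]{GLMPPR})} Let $G'$ be an induced subgraph of $G$ and let $v\in V(G')$. If $G'-v$ has a rigid balanced decomposition, then either $G'$ has one, or there is $Z\subseteq V(G')$ with $|Z|\le c_t$ such that all components of $G'-N[Z]$ have mass at most $0.99$.
\end{description}
\end{Theorem}

Put $k=k(t)=\max\{16,\,c_t+3t+11\}$. Starting from (i), we add back the vertices of $N[S]$ by means of (ii). If some step produces a set $Z$, then $S\cup Z$ is separating in $G$. This proves the next statement.

\begin{Corollary}\label{Exists}
An $\Sttt$-free graph with a mass has a separating set of size at most $k$ or a proper balanced decomposition.
\end{Corollary}

\begin{Theorem}[\cite{KUW,MVV,ST}]\label{Matching}
For polynomially bounded integer weights, a maximum weight matching in an $n$-vertex graph can be found in RNC. It can also be found deterministically in polylogarithmic time on $n^{\Oh(\log^2 n)}$ processors.
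\end{Theorem}

\section{Nets, Legs and Open Triangles}

In this section we describe the junctions of a decomposition in terms of $G$ alone. We begin with a polynomial list of candidates.

\begin{Definition}[Span]
Let $\mathcal N=(a_1,a_2,a_3:b_1,b_2,b_3)$ be a net. Let $M$ be the set of vertices with at least two neighbors among the $a_i$, and let $M'$ be the set of vertices with at least two neighbors among the $b_i$. Let $R$ be the union of the components of $G-M$ that contain some $b_i$. The \emph{span} of $\mathcal N$ is $\spn(\mathcal N)=(M\setminus M')\cap N(R)$.
\end{Definition}

\noindent{\small\slshape
Suppose that $G$ is the line graph of $H$ and that $a_i$ is the edge $xy_i$. Then $M$ consists of the edges at $x$ and of those edges $y_iy_j$ that exist. The removal of $M'$ discards the latter. In a general decomposition $M$ may also meet some pockets, and the intersection with $N(R)$ discards these vertices.\par}

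\begin{Lemma}\label{Net}
Let $(H,\eta)$ be trim, and let $L_1,L_2,L_3$ be paths of $H$ that start at a node $x$ and are otherwise disjoint. Suppose that:
\begin{description}
\item[(i)] each $L_i$ has at least two edges, or is an edge $xy$ such that $J(y)$ is a single vertex outside $J(x)$;
\item[(ii)] every neighbor of $x$ is connected in $H-x$ to a node of some $L_i$.
\end{description}
Then $J(x)$ is the span of a net.
\end{Lemma}

\begin{proof}
Let $y_i$ be the second node of $L_i$, and let $Q_i$ be a lift of $L_i$. By (i), $Q_i$ has at least two vertices; call the first two $a_i$ and $b_i$. These six vertices form a net $\mathcal N$. By (D2) we have $J(x)\subseteq M$. Call the index $i$ \emph{short} if $a_i\in J(y_i)$.

Consider a vertex $v\notin J(x)$ adjacent to $a_i$ and $a_j$, where $i\ne j$. It is not in $\eta(xy_i)$, because the neighbors of $a_j$ in that strip lie in $J(x)$. Likewise it is not in $\eta(xy_j)$. By (D3) one of the following holds:
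\begin{equation}\label{Extra}
v\in\eta(x),\qquad\text{or}\qquad i,j\text{ are short and }v\in O(y_iy_j)\cup\eta(xy_iy_j).
\end{equation}
No edge $y_iy_j$ belongs to one of the three paths. Hence each $Q_i-a_i$ avoids $M$ and lies in $R$.

We first prove $\spn(\mathcal N)\subseteq J(x)$. If $i$ is short, then $L_i$ has a second edge and $b_i$ lies in the end of this edge at $y_i$. So, if $i$ and $j$ are short and $y_iy_j$ is an edge, then $O(y_iy_j)$ is complete to $\{a_i,a_j,b_i,b_j\}$ and lies in $M\cap M'$. By (F1), each pocket occurring in \eqref{Extra} therefore has its neighborhood in $M$. It contains none of $b_1,b_2,b_3$, so none of its vertices has a neighbor in $R$. Thus no vertex described in \eqref{Extra} belongs to the span.

Conversely, let $u\in\eta(xy,x)$. If $u$ is adjacent to $b_i$, then either the two vertices lie in the same strip or both lie in $J(y)$. In both cases $y$ is on $L_i$. This can happen for only one $i$, so $u\notin M'$.

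By (ii) there is a path of $H$ that begins with the edge $xy$ and stops at the first node $p\ne x$ lying on some $L_i$. Take a lift of it with first vertex $u$, and let $u'\in J(p)$ be its last vertex. The path uses no edge between two of $y_1,y_2,y_3$. By \eqref{Extra}, the lift meets $M$ only in $u$. If $L_i$ has at least two edges, then $p$ is incident with an edge $f$ of $L_i-x$. Our path does not use $f$, so $u'$ is adjacent to the vertex of $Q_i-a_i$ in $\eta(f,p)$. If $L_i$ is a single edge, then $u'$ is the only vertex of $J(p)$ and belongs to $Q_i-a_i$. In both cases $u$ has a neighbor in $R$.
\end{proof}

For the remainder of the section, $G$ has three terminals, each of degree one. A \emph{fan} at an inner node $x$ is a triple of paths from $x$ to the three roots that share only $x$.

\begin{Definition}[Reduced decomposition]
A decomposition is \emph{reduced} if it is rooted and trim, and there is a fan at every inner node.
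\end{Definition}

\begin{Theorem}\label{Recover}
There is a logarithmic-space algorithm that, given $G$ and its terminals, returns a rooted decomposition or reports failure. If $G$ has a reduced decomposition, then the algorithm returns one similar to it.
\end{Theorem}

To prove the theorem we define a class of triangles, determine where these triangles lie, and assemble the junctions from them. Fix a reduced decomposition $(H,\eta)$.

Let $\mathcal C$ be the family of all singletons and all spans of nets. Inner nodes have degree at least three, so every vertex in an inner junction has degree at least two and is not a terminal. Every neighbor of an inner node $x$ is a root or has a fan, and hence is connected to a root in $H-x$. Thus Lemma~\ref{Net} applies to any fan, and \emph{every junction belongs to $\mathcal C$}.

\begin{Definition}[Leg, crossing, open triangle]
A \emph{leg} of a triangle $T$ of $G$ is a path from some $a\in T$ to a terminal, none of whose other vertices lies in $N[T\setminus\{a\}]$. A path \emph{crosses} a set $S$ if it meets two anticomponents of $S$, or if $S$ consists of a single vertex of the path. The triangle $T$ is \emph{open} if, for all $S_1,S_2\in\mathcal C$, some leg of $T$ crosses neither $S_1$ nor $S_2$.
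\end{Definition}

\begin{Lemma}\label{Open}
\begin{description}
\item[(i)] The first vertices of any lifts of the three paths of a fan form an open triangle.
\item[(ii)] An open triangle lies in a pocket, or has its vertices in three different ends at an inner node.
\end{description}
\end{Lemma}

\begin{proof}
In (i), the three lifts are disjoint legs with exactly one edge between any two. Two of them cannot cross the same singleton. Suppose that two of them each meet two anticomponents of a set $S$. Then every vertex of the first that lies in $S$ has a neighbor on the second, which gives two edges between them. Hence every set is crossed by at most one of the three legs, and (i) follows.

For (ii), let $T$ be a triangle that is not contained in a pocket. By (F1) it meets a strip. Let $H_T$ be the subgraph of $H$ formed by the edges whose strips meet $T$. Any two of these edges share a node. If $H_T$ is a star with three edges, then the second alternative of (ii) holds. Otherwise $H_T$ is an edge, a path with two edges or a triangle, and it has at most two nodes of degree one. We show that every leg $Q$ crosses the junction of such a node. It follows that $T$ is not open.

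First, $Q$ meets a strip of $H_T$. This is clear unless its first vertex lies in a pocket $\Pi$. In that case let $a$ be a vertex of $T$ in a strip, and let $v$ be the first vertex of $Q$ outside $\Pi$. Both are neighbors of $\Pi$, and they are non-adjacent because $Q$ is a leg. By (F1) they lie in the same strip.

Let $u$ be the last vertex of $Q$ in a strip $\eta(e)$ of $H_T$. If $u$ is a terminal $z_i$, then $e$ is incident with $\ell_i$ and $Q$ crosses $J(\ell_i)$, as required. Otherwise let $v$ be the next vertex of $Q$ that lies in a strip. By (F2), $u$ and $v$ lie in different ends at a node $x$ of $e$. By (D2), $Q$ crosses $J(x)$. The strip of $v$ misses $T$, so $v$ is complete to $T\cap J(x)$. As $Q$ is a leg, $v$ has at most one neighbor in $T$. If two edges of $H_T$ met at $x$, then two vertices of $T$ would lie in $J(x)$. Hence $x$ has degree one in $H_T$.
\end{proof}

\begin{Definition}[Cluster]
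Consider the graph whose vertices are the open triangles, two of them being adjacent when they share an edge. A \emph{cluster} is the union of the triangles in one component of this graph. An inclusionwise maximal cluster $U$ is \emph{exposed} if there are no maximal clusters $U_1,U_2\ne U$, possibly equal, such that $U_1\cup U_2$ meets every path from $U$ to a terminal.
\end{Definition}

\begin{Lemma}\label{Clusters}
The exposed maximal clusters are exactly the inner junctions.
\end{Lemma}

\begin{proof}
Two vertices in different strips lie together in at most one junction. So, by Lemma~\ref{Open}(ii), every cluster lies in one pocket or in one inner junction.

Let $x$ be an inner node. The sets of neighbors of $x$ that can be joined to the roots by disjoint paths of $H-x$ are the independent sets of a matroid \cite{Perfect}. This matroid has rank three and no loops. Replace each element $y$ by the parallel class $\eta(xy,x)$. We obtain a matroid on $J(x)$, and by Lemma~\ref{Open}(i) all its bases are open triangles. Every element lies in a base, and any two bases are linked by a sequence of single exchanges. Hence $J(x)$ is a cluster. It meets at least three strips, so it lies in no other junction. The maximal clusters are therefore the inner junctions and some subsets of pockets.

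No triangle in $\eta(\ell_i)$ is open, since all its legs cross $\{z_i\}$. By (F1), every other pocket is separated from the terminals by at most two inner junctions. So a maximal cluster in a pocket is not exposed.

On the other hand, the three lifts of a fan at $x$ avoid all pockets, and each junction other than $J(x)$ meets at most one of them. Hence $J(x)$ is exposed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Recover}]
The family $\mathcal C$ has $\Oh(n^6)$ members, each computed by connectivity tests. A path fails to cross a singleton exactly when it avoids it. It fails to cross a larger set $S$ exactly when it avoids $S\setminus K$ for some anticomponent $K$ of $S$. Thus we can decide whether a triangle is open by polynomially many connectivity tests in induced subgraphs of $G$. Two further rounds of connectivity tests give the exposed maximal clusters. By Lemma~\ref{Clusters}, these clusters and the three sets $\{z_i\}$ are the junctions. We create one node for each.

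Next, for each node $x$ and each $u\in J(x)$, we find the node $y$ with $u\in\eta(xy,x)$. If $u$ lies in a second junction, then that junction is $J(y)$. Otherwise, consider the paths that start at $u$, have no internal vertex in a junction, and end at a junction vertex outside $J(x)$. A rung starting at $u$ is such a path. The neighbors of $u$ outside $\eta(xy)$ lie in $J(x)\cup\eta(x)$, and $\eta(x)$ can be left only through $J(x)$. So every such path stays in $\eta(xy)$, and the only junction containing its last vertex is $J(y)$. Hence connectivity tests determine $y$. As all ends are non-empty, we now know $H$ and all the ends.

Finally we place each cell in an atom that it fits, using the atom of an inner node whenever possible. The result is similar to $(H,\eta)$. The procedure is a composition of a bounded number of logarithmic-space maps. On an arbitrary input, we report failure if some step is undefined or the result is not a rooted decomposition.
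\end{proof}

\section{Finding rooted and balanced decompositions in logarithmic space}

In order to apply Theorem~\ref{Recover} we must show that reduced decompositions exist. We use three operations, which occur only in the analysis. Clean-up steps of the same kind appear in \cite{BMNP,GLMPPR}. For a set $K$ of nodes, let $W(K)$ be the union of the atoms of all nodes, edges and triangles that contain a node of $K$.

\begin{description}
\item[(O1)] Suppose that $e=xy$ has no rung. Then no component of $G[\eta(e)]$ meets both ends, and $O(e)=\emptyset$. Move the components that meet $\eta(e,x)$ to $\eta(x)$, and the others to $\eta(y)$. Move each $\eta(xyz)$, whose neighbors lie in $J(z)$, to $\eta(z)$. Delete $e$.

\item[(O2)] Suppose that $e=xy$ has a rung, but $u\in\eta(e,x)$ starts no rung from $x$ to $y$. Delete $\eta(e,x)\setminus\{u\}$ from $G[\eta(e)]$ and let $D$ be the component containing $u$. Then $D$ misses $\eta(e,y)$, and $N(D)\subseteq J(x)\cup\eta(x)$. Move $D$ to $\eta(x)$.

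\item[(O3)] Suppose that $\emptyset\ne K\subsetneq V(H)$ has at most two neighbors in $H$. Delete $K$. If $K$ has two neighbors $x,y$, create the edge $xy$ if necessary and add $W(K)$ to its strip. Add $W(K)\cap J(x)$ and $W(K)\cap J(y)$ to the respective ends, and give any new triangles empty atoms. If $K$ has one neighbor $x$, add $W(K)$ to $\eta(x)$. If it has none, add $W(K)$ to the atom of any remaining node.
\end{description}

In (O3), an edge of $G$ that leaves $W(K)$ either joins $W(K)\cap J(x)$ to $J(x)\cup\eta(x)$ for a neighbor $x$ of $K$, or joins a triangle atom to $O(xy)$, where $x,y$ are the two neighbors. So each operation produces a decomposition. Each also preserves properness and lexicographically decreases the \emph{size} $(|V(H)|,|E(H)|,\sum_e|\eta(e)|)$. A decomposition to which neither (O1) nor (O2) applies is trim.

\begin{Theorem}\label{Tree}
Whether three given vertices of a graph lie in an induced tree can be decided in logarithmic space.
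\end{Theorem}

\begin{proof}
We may assume that $G$ is connected. Attach a new pendant vertex to each of the three given vertices, and take the new vertices as terminals. This does not change the answer. The following claims show that the algorithm of Theorem~\ref{Recover} succeeds exactly when there is no tree. The second is the easy direction of the characterization in \cite{CS}.

\claim{i}{If no induced tree contains the terminals, then $G$ has a reduced decomposition.}
By Theorem~\ref{CS} there is a rooted decomposition; choose one of minimum size. Let $e=\ell_iy$ be the edge at a root. Some terminal lies outside $\eta(e)$. A path from $z_i$ to that terminal cannot enter $\eta(\ell_i)$, so it first leaves $\eta(e)$ from a vertex of $\eta(e,y)$. Hence $z_i$ starts a rung. It follows that (O1) and (O2) preserve rootedness, and so the decomposition is trim.

Suppose that there is no fan at an inner node $x$. By Menger's theorem, $x$ belongs to a set $K$ of inner nodes that has at most two neighbors. A root $\ell_i$ cannot be the only neighbor of $K$, since $z_i$ would then be disconnected from the other terminals. Therefore (O3) preserves the degrees and junctions of the roots. This contradicts minimality.
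\claimend{i}

\claim{ii}{If $G$ has a rooted decomposition, then no induced tree contains the terminals.}
We first show that two paths $Q,Q'$ from the same junction $J(x)$ to terminals cannot be anticomplete. Suppose that they are. We may assume that each meets $J(x)$ only in its first vertex. Then both start in the same end $\eta(e,x)$, where $e=xy$, and $x$ is not a root. Consider the last vertex of $Q$ in $\eta(e)$. If it ends $Q$, then $y$ is a root and $Q$ contains the terminal in $J(y)$. Otherwise, by (F2), $Q$ meets both $\eta(e,y)$ and another end at $y$, and $y$ is not a root. The same holds for $Q'$. So the two paths share a terminal or are joined by an edge in $J(y)$, a contradiction.

A minimal induced tree containing the terminals is a subdivided claw. Its center lies in some $A(xy)$, because $G$ is connected. Deleting the center leaves three pairwise anticomplete paths to the terminals. Each of them meets $N(A(xy))$ or ends at a terminal in $\eta(xy)$. In both cases it meets $J(x)\cup J(y)$. Two of the paths meet the same junction, which is impossible.
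\claimend{ii}
\noindent This completes the proof.
\end{proof}

A balanced decomposition comes with no terminals. In the next proof we create terminals by guessing three junctions.

\begin{Theorem}\label{Balanced}
Let $G$ be a graph with a mass $\mu$. Suppose that $G$ has a proper balanced decomposition and no separating set of size at most $16$. Then a balanced decomposition in which every junction is dominated by at most two vertices can be found in logarithmic space.
\end{Theorem}

\begin{proof}
For every set $X$ of at most $16$ vertices, $G-N[X]$ has a component of mass greater than $0.99$, which we call \emph{heavy}. As in \cite{GLMPPR}, we use these components to orient the small separations of the host.

\claim{i}{In a proper balanced decomposition, every particle has mass less than $0.01$.}
Given an edge $e$, let $X$ consist of one vertex from each of its ends. By (F3), $X$ dominates $N(A(e))$. So the heavy component of $G-N[X]$ is contained in $A(e)$ or disjoint from it. It cannot be contained in it, since $\mu(A(e))\le1/2$. For the atom of an isolated node, argue in the same way with $X=\emptyset$. These sets contain all other particles.
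\claimend{i}

Let $(H,\eta)$ be a proper balanced decomposition of minimum size. After (O1) or (O2), each particle lies in the union of $A(e)$ and one old particle. By Claim (i) the result is balanced, so $(H,\eta)$ is trim. After (O3), each particle lies in the union of $W(K)$ and at most two old particles. Hence (O3) applies to no set $K$ with $\mu(W(K))<0.02$.

Clearly $H$ has more than one node. If a node $x$ has degree at most two, then $W(\{x\})$ is covered by two particles. Therefore $H$ has minimum degree at least three. In particular, every junction is dominated by two vertices taken from different ends.

\claim{ii}{For every set $C$ of at most eight nodes, some component $K$ of $H-C$ satisfies $\mu(W(K))>0.99$.}
At most $16$ vertices dominate the junctions of $C$. So some connected set $B$ of mass greater than $0.99$ avoids these junctions. The sets $W(K)$, for the components $K$ of $H-C$, and the atoms whose nodes all lie in $C$ form a partition of $V(G)$. By (D3), an edge between two atoms $\eta(o)$ and $\eta(o')$ has a vertex in $J(x)$ for a node $x$ common to $o$ and $o'$. If the edge lies in $B$, then $x\notin C$, and both atoms lie in the same $W(K)$. So $B$ lies in one part of the partition. By Claim (i), this part is one of the sets $W(K)$.
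\claimend{ii}

\claim{iii}{The host $H$ is $3$-connected, and every junction is the span of a net.}
If $|C|\le2$ and $H-C$ is disconnected, then one of its components $K$ has $\mu(W(K))<0.01$, and (O3) applies to $K$. Hence $H$ is $3$-connected.

Fix a node $x$. We show that $H-x$ has a matching with four edges. Otherwise $H-C$ is edgeless for some set $C$ of at most seven nodes. Claim (ii) gives a node $y\notin C$ with $\mu(W(\{y\}))>0.99$. Applied to $C\cup\{y\}$, it gives a second such node $y'$. But $y$ and $y'$ are non-adjacent, so $W(\{y\})$ and $W(\{y'\})$ are disjoint, a contradiction.

If $x$ has three non-neighbors, join it to them by three paths that share only $x$. Otherwise, three edges of the matching each contain a neighbor of $x$, and they extend to three paths from $x$. In both cases each path has at least two edges. As $H-x$ is connected, Lemma~\ref{Net} applies.
\claimend{iii}

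The algorithm considers every triple of nets $\mathcal N_1,\mathcal N_2,\mathcal N_3$. It forms a graph $G'$ by adding, for each $i$, a vertex $z'_i$ complete to $\spn(\mathcal N_i)$ and a terminal $z_i$ adjacent only to $z'_i$. It applies Theorem~\ref{Recover} to $G'$ and restricts the result to $V(G)$. It returns the first restriction that has the required properties, which can be checked in logarithmic space.

It remains to show that some triple succeeds. By Claim (iii), for some triple the spans are the junctions of three distinct nodes $r_1,r_2,r_3$. Add to $H$ three pendant edges $r_i\ell_i$. Give $r_i\ell_i$ the strip $\{z'_i,z_i\}$, with end $\{z'_i\}$ at $r_i$ and end $\{z_i\}$ at $\ell_i$. Since $H$ is $3$-connected, this is a reduced decomposition of $G'$, and the algorithm finds a similar one.

The cells are those of $(H,\eta)$. A cell that has a neighbor fits none of the new atoms, and a cell without neighbors is placed at an inner node. So, apart from the new nodes and edges, whose atoms become empty, the restriction is similar to $(H,\eta)$. It can be reached from $(H,\eta)$ by moving one cell at a time. By Claim (i), a move applied to a proper balanced decomposition leaves all particles with mass less than $0.02$. By induction the restriction is balanced. Its non-empty junctions are those of $(H,\eta)$, so each is dominated by two vertices.
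\end{proof}

By trying all sets of size at most $k$, and then using Corollary~\ref{Exists} and Theorem~\ref{Balanced}, we obtain the tool needed below.

\begin{Corollary}\label{Split}
Fix $t$. Given an $\Sttt$-free graph with a mass, one can find in logarithmic space either a separating set of size at most $k$, or a balanced decomposition in which every junction is dominated by at most two vertices.
\end{Corollary}

\section{Finding a maximum weight stable set of a claw-free graph in RNC}

The following reduction is due to Chudnovsky, Pilipczuk, Pilipczuk and Thomass\'e \cite{CPPT}. We include its proof to show that it runs in parallel.

\begin{Lemma}\label{Assemble}
Suppose that a decomposition of $G$ and a maximum weight stable set of each particle are given. Then a maximum weight stable set of $G$ can be found in NC with one call to maximum weight matching. The edge weights in this call lie between $0$ and the total weight of $G$.
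\end{Lemma}

\begin{proof}
Call the pockets and the sets $A^0(e)$ \emph{basic} particles. They are pairwise anticomplete. For every edge $e=xy$, add to $H$ a node $m_e$ adjacent to $x$ and $y$. The edge $xm_e$ stands for the particle $A^x(e)$ and \emph{replaces} $\eta(x)$ and $A^0(e)$; the edge $ym_e$ is treated symmetrically. The edge $xy$ stands for $A(e)$ and replaces $\eta(x)$, $\eta(y)$, $A^0(e)$ and all the $\eta(xyz)$. The weight of an edge is the value of $\alpha_w$ on its particle, minus the sum of the values on the particles it replaces.

A matching replaces each basic particle at most once. Consider the family formed by the particles of its edges and by the basic particles it does not replace. Each atom meets at most one member. If a member meets $\eta(e,x)$, then it contains $\eta(x)$, and no member meets another end at $x$. If a member meets $O(xy)$, then it contains every $\eta(xyz)$. By (D3) the members are pairwise anticomplete. The union of their optimal solutions is therefore stable. Its weight is that of the matching plus the sum of $\alpha_w$ over all basic particles.

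Conversely, a stable set $I$ meets at most one end at each node. For each $e=xy$, select $xy$ if $I$ meets both ends of $e$, and select $xm_e$ or $ym_e$ if it meets only the end at $x$ or at $y$. The selected edges form a matching whose family covers $I$. Hence a maximum weight matching gives an optimal stable set.
\end{proof}

\begin{Theorem}\label{Star}
Fix a tripod forest $F$ and an integer $s$. The MWSS problem in graphs that are $F$-free and $K_{1,s}$-free can be solved in NC with $\Oh(\log n)$ rounds of calls to maximum weight matching. The edge weights are at most the total vertex weight. In particular, the problem is in RNC for polynomially bounded weights.
\end{Theorem}

\begin{proof}
Choose $t\ge2$ and $h$ such that $F$ is an induced subgraph of $h$ disjoint copies of $\Sttt$. By exhaustive search, find a largest family of pairwise anticomplete induced copies of $\Sttt$ in $G$. It has fewer than $h$ members; let $X$ be their union. Then $G-N[X]$ is $\Sttt$-free and $\alpha(N[X])\le s|X|$ is bounded. We can try all stable subsets of $N[X]$ in parallel, so we may assume that $G$ is $\Sttt$-free.

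We use a recursion that alternately shrinks a set and its boundary, as in the sequential algorithms of \cite{ACDPR,CR}. Put $c=ks$ and $b(U)=\alpha(N(U))$. We build a tree of non-empty vertex sets, called \emph{regions}, all of which satisfy $b(U)\le401c$. The first region is $V(G)$.

Let $U$ be a region and let $G_U=G[N[U]]$. If $b(U)\le400c$, let $\mu$ be uniform on $U$. Otherwise let $\mu$ be uniform on a largest stable subset $S$ of $N(U)$, found by exhaustive search. Apply Corollary~\ref{Split} to $G_U$ and $\mu$. In the first outcome, let $\Sigma$ be the closed neighborhood in $G_U$ of the separating set. In the second, let $\Sigma$ be the union of the junctions. The children of $U$ are the components of $G[U\setminus\Sigma]$.

\claim{i}{All regions satisfy $b(U)\le401c$, and the tree has depth $\Oh(\log n)$.}
A child $D$ of $U$ lies in a component $K$ of $G_U-\Sigma$. In both outcomes, using (F4) in the second, we have $\mu(K)\le0.99$ and $\alpha(N_{G_U}(K))\le c$. Moreover $N(D)\subseteq(K\cap N(U))\cup N_{G_U}(K)$. Hence
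\[
b(D)\le\alpha(K\cap N(U))+c .
\]
If $b(U)\le400c$, we obtain $b(D)\le401c$ and $|D|\le0.99|U|$.

Otherwise, the union of $S\setminus N_{G_U}[K]$ with any stable subset of $K\cap N(U)$ is a stable subset of $N(U)$. By the choice of $S$ we get $\alpha(K\cap N(U))\le|S\cap K|+c$. Therefore $b(D)\le0.99\cdot401c+2c<400c$. So the size of a region shrinks by a factor $0.99$ at least once in any two consecutive steps.
\claimend{i}

Regions at the same depth are disjoint. Thus the tree has polynomial size and can be built level by level in NC. Working upwards, we compute a maximum weight stable subset $T(U,I)$ of $U\setminus N(I)$ for each region $U$ and each stable set $I\subseteq N(U)$. By Claim (i) there are polynomially many such entries, and $T(V(G),\emptyset)$ is the answer.

Fix $U$ and $I$, and put $U_I=U\setminus N(I)$. Let $A\subseteq N[U]$ be a set with $\alpha(A\cap\Sigma)\le c$ such that every child is contained in $A$ or disjoint from it. The children are pairwise anticomplete. So an optimal stable subset of $A\cap U_I$ is the heaviest of the polynomially many sets
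\[
I'\cup\bigcup_{\text{children }D\subseteq A}T\bigl(D,(I\cup I')\cap N(D)\bigr),
\qquad I'\subseteq A\cap U_I\cap\Sigma\text{ stable}.
\]
In the first outcome we take $A=N[U]$ and obtain $T(U,I)$. In the second outcome every particle is an admissible set $A$. Indeed, each child lies in a cell, and $A\cap\Sigma$ lies in the union of two junctions. Lemma~\ref{Assemble}, applied to the restriction of the decomposition to $U_I$, then gives $T(U,I)$.

Each level needs one round of matching calls. The last assertion follows from Theorem~\ref{Matching}, after reducing the error probability of each call by parallel repetition.
\end{proof}

The claw is both a tripod forest and a star. Conversely, matchings of a graph are the stable sets of its line graph, which is claw-free.

\begin{Corollary}\label{Claw}
The MWSS problem in claw-free graphs and the maximum weight matching problem are equivalent under NC Turing reductions. This holds both for binary weights and for polynomially bounded weights. In the latter case both problems are in RNC.
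\end{Corollary}

\section{Finding a maximum weight stable set without long claws in quasi-NC}

When no star is forbidden, the neighborhood of a separating set may contain large stable sets, and we have to branch. We branch on vertices whose neighborhoods meet many small subgraphs, following Gartland and Lokshtanov \cite{GL} and Pilipczuk, Pilipczuk and Rz\c{a}\.zewski \cite{PPR}. The potential $\Phi$ below is adapted from \cite{PPR}. To keep the depth logarithmic we treat all such vertices together, and we make sure that the branch which discards them also makes progress.

A \emph{cover} of $U\subseteq V(G)$ is a family of subsets of $U$ such that each stable subset of $U$ lies in some member. For every $D\subseteq U$, the sets
\begin{equation}\label{Branch}
U\setminus D\qquad\text{and}\qquad U\setminus N(v)\quad(v\in D)
\end{equation}
form a cover of $U$. We say that a cover is found \emph{quickly} if it has $n^{\Oh(\log n)}$ members and is computed in polylogarithmic time on $n^{\Oh(\log n)}$ processors. For sequential reductions related to the next lemma, see \cite{GLMN,GL}.

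\begin{Lemma}\label{Pack}
Fix $q$ and $h$. Let $\mathcal Q$ be a given family of connected vertex sets, each of size between $2$ and $q$. Suppose that at most $h$ of them can be pairwise anticomplete. Then, for every $U\subseteq V(G)$, one can quickly find a cover of $U$ no member of which contains a set of $\mathcal Q$.
\end{Lemma}

\begin{proof}
Let $m(U)\le n^q$ be the number of sets of $\mathcal Q$ contained in $U$. Suppose that $m(U)>0$. Let $D$ consist of the vertices $v\in U$ such that $N[v]$ meets at least $m(U)/(2qh)$ of these sets. Replace $U$ by the cover \eqref{Branch} and repeat on all its members in parallel.

A connected set of size at least two that meets $N[v]$ also meets $N(v)$. So $m(U\setminus N(v))\le(1-\frac1{2qh})\,m(U)$ for $v\in D$. Now take a maximal family of pairwise anticomplete sets of $\mathcal Q$ inside $U\setminus D$. Its union has at most $qh$ vertices, none of them in $D$. Their closed neighborhoods meet every set of $\mathcal Q$ inside $U\setminus D$. Hence $m(U\setminus D)\le m(U)/2$.

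The recursion therefore has depth $\Oh(\log n)$, and each set has at most $n+1$ children.
\end{proof}

\begin{Lemma}\label{Shrink}
Fix $t\ge2$, and let $G$ be an $\Sttt$-free graph with $n\ge2$ vertices. One can quickly find a cover of $V(G)$, together with a decomposition of each member whose host has polynomial size and whose particles have at most $0.995n$ vertices.
\end{Lemma}

\begin{proof}
For $U\subseteq V(G)$ and an ordered pair $(a,b)$ of distinct vertices, let $p_U(a,b)$ be the number of paths from $a$ to $b$ in $G[U]$ with at most $2t$ edges. The pair is \emph{close} if this number is positive. Define
\[
\Phi(U)=\sum_{a\ne b}\ln(1+p_U(a,b))=\Oh(n^2\log n).
\]
A set $X$ is \emph{effective} for $U$ if, for at least $n^2/(250(k+1))$ close pairs $(a,b)$, it meets at least $p_U(a,b)/(k+1)$ of the paths counted by $p_U(a,b)$. If all paths meeting $X$ are destroyed, then for each such pair $1+p_U(a,b)$ is multiplied by at most $1-\frac1{2(k+1)}$. Thus $\Phi$ decreases by $\Omega(n^2)$.

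Start with $U=V(G)$. Let $D$ be the set of vertices $v\in U$ for which $N[v]$ is effective, and form the cover \eqref{Branch}. Repeat on each set $U\setminus N(v)$. If $D$ is effective, repeat also on $U\setminus D$; otherwise declare $U\setminus D$ \emph{final}. Every repetition lowers $\Phi$ by $\Omega(n^2)$, so the depth is $\Oh(\log n)$. Hence the final sets form a cover that is found quickly.

Consider a non-empty final set $U'=U\setminus D$. Apply Corollary~\ref{Split} to $G[U']$ with the uniform mass. If it returns a balanced decomposition, we keep $U'$ with this decomposition. Otherwise we have a set $Z\subseteq U'$ with $|Z|\le k$ such that all components of $G[U']-N[Z]$ have at most $0.99n$ vertices.

\claim{i}{Every ball of radius $t$ in $G[U]$ has at most $0.995n$ vertices.}
Suppose that a ball $B$ is larger. Any two of its vertices form a close pair. For each $a\in B$, more than $0.005n$ vertices $b\in B$ are distinct from $a$ and do not share a component of $G[U']-N[Z]$ with it. This gives more than $n^2/250$ close pairs all of whose connecting paths in $G[U]$ meet $D\cup N[Z]$.

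For each such pair, one of the at most $k+1$ sets $D$ and $N[z]$, $z\in Z$, meets a fraction at least $1/(k+1)$ of the counted paths. So one of these sets is effective. But $D$ is not effective because $U'$ is final, and $N[z]$ is not effective because $z\notin D$.
\claimend{i}

For $z\in Z$, a \emph{$z$-tail} is a set of $t$ vertices of $U'\setminus\{z\}$ that induces, together with $z$, a path starting at $z$. Three pairwise anticomplete $z$-tails would form an induced $\Sttt$ with $z$, an observation also used in \cite{CR}. So at most $2k$ tails are pairwise anticomplete. By Lemma~\ref{Pack} we can replace $U'$ by a cover whose members contain no tail.

Let $U''$ be such a member and let $K$ be a component of $G[U'']$. If $K$ avoids $N[Z]$, then $|K|\le0.99n$. Otherwise $G[K\cup\{z\}]$ is connected for some $z\in Z$. It has no vertex at distance $t$ from $z$, since a shortest path to such a vertex would give a tail in $K$. By Claim (i), $|K|\le0.995n$. We take an edgeless host and make each component of $G[U'']$ the atom of one node.
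\end{proof}

\begin{Theorem}\label{Long}
Fix a tripod forest $F$. For polynomially bounded weights, the MWSS problem in $F$-free graphs can be solved deterministically in polylogarithmic time on $n^{\Oh(\log^2n)}$ processors.
\end{Theorem}

\begin{proof}
Choose $t$ and $h$ as in the proof of Theorem~\ref{Star}. Apply Lemma~\ref{Pack} to the family of induced copies of $\Sttt$. This leaves $n^{\Oh(\log n)}$ independent instances on $\Sttt$-free graphs.

Apply Lemma~\ref{Shrink} to each instance, and recurse in parallel on all particles of all members of the cover. Stop at graphs with at most one vertex. Each level multiplies the number of vertices of an instance by at most $0.995$, and the number of instances by $n^{\Oh(\log n)}$. So there are $\Oh(\log n)$ levels and $n^{\Oh(\log^2n)}$ instances.

Working upwards, we solve each member of a cover by Lemma~\ref{Assemble} and retain the heaviest solution. Every matching instance has polynomial size and polynomially bounded weights. By Theorem~\ref{Matching}, each level takes polylogarithmic time on $n^{\Oh(\log^2n)}$ processors.
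\end{proof}

\section{Conclusion}

Theorem~\ref{Long} and Alekseev's hardness result \cite{Alekseev} classify the maximum stable set problem in every class defined by a finite family of forbidden induced subgraphs. The problem is in quasi-NC if the family contains a tripod forest, and it is NP-hard otherwise. For claw-free graphs, Corollary~\ref{Claw} gives a randomized algorithm with polynomially many processors. It also shows that a deterministic NC algorithm for the weighted problem exists exactly when one exists for weighted matching.

Two questions are not answered here. We do not obtain polynomially many processors for an arbitrary tripod forest. Moreover, the algorithm of Theorem~\ref{Tree} returns a decomposition as a certificate when there is no induced tree, but it does not construct the tree when there is one.

\end{document}
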